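# Q-modules are Q-suplattices: a proof by rows and columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stubbe proved that the modules on a small quantaloid $Q$ are the algebras of the presheaf KZ doctrine on ordered sheaves on $Q$. We give a short proof from the definitions. The columns of the hom-matrix of an enriched category generate its free module. If the category is an algebra, then its rows are the image of a linear map, and so already form a module. This observation replaces the theory of tensors, cotensors and conical colimits on which the known proof rests.

## 1. The theorem and its known proof

Let $Q$ be a small quantaloid and $R=\mathrm{Idm}(Q)$ its split-idempotent completion. Let $\mathrm{Ord}(Q)$ be the locally ordered category of Cauchy complete $R$-categories, called *$Q$-orders*. Definitions are recalled in §2 and §4.

**Theorem** (Stubbe [10, Theorem 3.3]).

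- **(a)** Restriction $\mathrm{Mod}(R)\to\mathrm{Mod}(Q)$ is an equivalence of locally ordered categories.
- **(b)** Every $R$-module is a $Q$-order. The resulting 2-functor $U:\mathrm{Mod}(R)\to\mathrm{Ord}(Q)$ has the presheaf construction $P$ as left adjoint. The induced monad is the presheaf monad, and it is a KZ doctrine.
- **(c)** The comparison 2-functor from $\mathrm{Mod}(R)$ to the algebras of this monad is a biequivalence.
- **(d)** $U$ factors as a biequivalence $\mathrm{Mod}(R)\to\mathrm{Cocont}(R)$ followed by an inclusion $\mathrm{Cocont}(R)\subseteq\mathrm{Ord}(Q)$.

Together these say that the adjunction
$$\mathrm{Mod}(Q)\simeq\mathrm{Cocont}(\mathrm{Idm}(Q))\ \rightleftarrows\ \mathrm{Ord}(Q)$$
exhibits $\mathrm{Mod}(Q)$ as the category of algebras for the presheaf KZ doctrine on $\mathrm{Ord}(Q)$. This is the full statement in [10].

**Previous work.** For a locale, the theorem is the description of internal suplattices due to Joyal and Tierney [3]; see also Pitts [5]. Stubbe's general proof is brief on the page because it combines five results:

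1. Cocomplete categories are the algebras of the presheaf KZ doctrine on all enriched categories [8, 6.11].
2. Cocomplete categories are biequivalent to modules [9, 4.13]. This is a main result of [9]. It goes through tensors, cotensors, conical colimits, order-cocompleteness and closed pseudofunctors.
3. Cauchy completeness is the existence of absolute colimits [8, 7.2].
4. KZ doctrines and their algebras restrict to suitable subcategories [10, Lemma 3.1]. This uses Kock's description of the algebras [4].
5. $\mathrm{Idm}(Q)$ is the universal splitting of idempotents [10, Lemma 2.1].

I know of no simpler proof of the full theorem in the literature. Heymans and Stubbe [2] quote it. Zhang [12, Theorem 12.6] identifies presheaf algebras with modules for $[0,1]$-categories, again using tensors, cotensors and order-completeness. Pu and Zhang [6] prove a different monadicity theorem, over typed sets.

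**What is new.** The new contribution is the proof, which assumes none of the five results above, nor any monadicity theorem. The main difficulty is to turn an algebra $s:PA\to A$ into a module. The known route builds joins and an action inside $A$ and then proves the module laws for them. We instead use the map $z:a\mapsto A(a,-)$ into an explicit module and prove one identity,
$$z\circ s=\text{the linear extension of }z .$$
The image of $z$ is then a submodule, and it inherits every module law. The identity takes two inequalities (Lemma 4). Parts (a)–(c) use no weighted colimits. Result 2, the main input of the earlier proof, follows in §4 as a consequence.

The constructions themselves are standard. Free and dual modules go back to [3], and Lemmas 1–3 are known facts, proved here directly. The map $z$ is the co-Yoneda embedding, whose cocontinuity is noted in [9]. Its linear extension is one half of the Isbell adjunction [7]. Module structures on Isbell completions are studied by Willerton [11] and Fujii [1]. It is also known that a left inverse to the Yoneda embedding implies cocompleteness; see [2, §2]. To my knowledge, the image argument has not previously been used to prove the theorem.

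## 2. Definitions

**Quantaloids.** A quantaloid $R$ is a category whose hom-sets are complete lattices and whose composition, written $fg$, preserves joins in each variable. The residual $[f,h]$ is defined by
$$g\le[f,h]\iff fg\le h.$$
The objects of $\mathrm{Idm}(Q)$ are the idempotents of $Q$. Its arrows $e\to e'$ are the arrows $f$ of $Q$ with $fe=f=e'f$. Composition and joins are those of $Q$. We identify $Q$ with the full subcategory on the idempotents $1_X$.

**Categories.** An $R$-category $A$ is a set of objects $a$, each with a type $ta\in R$, together with arrows $A(a,b):tb\to ta$ such that
$$1\le A(a,a),\qquad A(a,b)A(b,c)\le A(a,c).$$
A functor $F:A\to B$ is a type-preserving map with $A(a,b)\le B(Fa,Fb)$. It is *fully faithful* if equality always holds.

For objects of the same type, $a\le b$ means $1\le A(a,b)$, and $a\cong b$ means $a\le b\le a$. Isomorphic objects have equal rows $A(a,-)$ and equal columns $A(-,a)$. Functors are ordered pointwise.

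A distributor $\Phi$ from $C$ to $A$ is a family $\Phi(a,x):tx\to ta$ with $A(a',a)\Phi(a,x)C(x,x')\le\Phi(a',x')$. It is a *left adjoint* if some distributor $\Psi$ from $A$ to $C$ satisfies
$$C(x,x')\le\bigvee_a\Psi(x,a)\Phi(a,x'),\qquad \Phi(a,x)\Psi(x,b)\le A(a,b).\tag{1}$$
The category $A$ is *Cauchy complete* if every such $\Phi$ equals $A(-,K-)$ for some functor $K:C\to A$.

**Modules.** An $R$-module $M$ consists of complete lattices $M_X$ and an action $m\cdot f\in M_X$, for $m\in M_Y$ and $f:X\to Y$. The action is unital, is associative, and preserves joins in each variable.

Module morphisms, or *linear maps*, are the type-preserving maps that preserve all combinations $\bigvee_i m_i\cdot f_i$. They are ordered pointwise. A *submodule* is a subset closed under these combinations. The image of a linear map is therefore a submodule.

A module $M$ is an $R$-category $UM$, usually written just $M$. Its objects of type $X$ are the elements of $M_X$, and its homs are defined by
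$$f\le M(m,n)\iff m\cdot f\le n.\tag{2}$$
By (2), linear maps are functors and submodule inclusions are fully faithful. The order of $UM$ is that of $M$, so in a module $\cong$ is equality.

**Presheaves.** A presheaf of type $X$ on $A$ is a family $\phi(a):X\to ta$ with $A(a,b)\phi(b)\le\phi(a)$. Presheaves form a module $PA$, with pointwise joins and $(\phi\cdot f)(a)=\phi(a)f$. Rule (2) gives the usual homs
$$PA(\phi,\psi)=\bigwedge_a[\phi(a),\psi(a)].$$
The Yoneda functor $y:A\to PA$ sends $a$ to its column $A(-,a)$. The *presheaf monad* has unit $y$. Its action on $F:A\to B$ and its multiplication are
$$(PF)(\phi)(b)=\bigvee_aB(b,Fa)\phi(a),\qquad \mu(\Theta)(a)=\bigvee_\phi\phi(a)\Theta(\phi).\tag{3}$$
To be a *KZ doctrine* means that $Py_A\le y_{PA}$ for all $A$.

An *algebra* is a pair $(A,s:PA\to A)$ with $sy\cong1$ and $s\circ Ps\cong s\mu$. A *morphism* $(A,s)\to(A',s')$ is a functor $h$ with $hs\cong s'\circ Ph$. Strict algebras are covered at the end of §3. A *biequivalence* is a 2-functor that is an equivalence on each hom-order and reaches every object up to equivalence.

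## 3. Modules are the algebras

The first two lemmas deal with the two ingredients in the definition of $\mathrm{Ord}(Q)$.

**Lemma 1.** *Restriction $\mathrm{Mod}(\mathrm{Idm}(Q))\to\mathrm{Mod}(Q)$ is an equivalence. That is, (a) holds.*

*Proof.* For a $Q$-module $M$ and an idempotent $e$ on $X$, put
$$\widetilde M_e=\{m\in M_X: m\cdot e=m\}.$$
With the joins and action of $M$, this is an $\mathrm{Idm}(Q)$-module whose restriction is $M$. Linear maps restrict to these subsets, so $M\mapsto\widetilde M$ is a 2-functor.

Conversely, let $N$ be an $\mathrm{Idm}(Q)$-module with restriction $M$. The idempotent $e$ gives arrows $p_e:1_X\to e$ and $i_e:e\to1_X$ with $p_ei_e=1_e$ and $i_ep_e=e$. Acting by them gives mutually inverse join-preserving maps $N_e\rightleftarrows\widetilde M_e$. These respect the action of each $f:e\to e'$, because $fp_e$ and $p_{e'}f$ are both $f$ regarded as an arrow $1_X\to e'$. They also commute with all linear maps. Hence $N\cong\widetilde M$, naturally in $N$. ∎

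From here on, $R$ may be any small quantaloid.

**Lemma 2.** *Every module $M$ is Cauchy complete.*

*Proof.* Let $\Phi,\Psi$ satisfy (1) with $A=M$, and put $Kx=\bigvee_m m\cdot\Phi(m,x)$. Then $Kx\cdot C(x,x')\le Kx'$. By (2), $K$ is a functor and $\Phi(m,x)\le M(m,Kx)$.

The second inequality of (1) gives $Kx\cdot\Psi(x,n)\le n$, that is, $\Psi(x,n)\le M(Kx,n)$. The first then gives
$$M(m,Kx)\le\bigvee_nM(m,Kx)\Psi(x,n)\Phi(n,x)\le\bigvee_nM(m,n)\Phi(n,x)\le\Phi(m,x).\qquad∎$$

### Columns

For a functor $F:A\to M$ into a module, define its *linear extension* $\widehat F:PA\to M$ by
$$\widehat F(\phi)=\bigvee_aFa\cdot\phi(a).$$
Write $\varepsilon_M=\widehat{1_M}$.

**Lemma 3.**

- **(i)** *$\widehat F$ is the unique linear map with $\widehat Fy=F$.*
- **(ii)** *$\widehat F\le G$ for every functor $G:PA\to M$ with $Gy=F$.*
- **(iii)** *A functor $h:M\to N$ between modules is linear if and only if $h\varepsilon_M=\widehat h$.*

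*Proof.* (i) The formula for $\widehat F$ is linear in $\phi$. In $\widehat F(yb)=\bigvee_aFa\cdot A(a,b)$, every term is at most $Fb$ by (2), and the term $a=b$ is at least $Fb$. Uniqueness holds because $\phi=\bigvee_a ya\cdot\phi(a)$ for every presheaf $\phi$.

(ii) Since $ya\cdot\phi(a)\le\phi$, we have $\phi(a)\le PA(ya,\phi)\le M(Fa,G\phi)$. So $Fa\cdot\phi(a)\le G\phi$ for all $a$.

(iii) If $h$ is linear, apply the uniqueness in (i). Conversely, if $h\varepsilon_M=\widehat h$, evaluate both sides at $\bigvee_i ym_i\cdot f_i$. By (i), the result is $h(\bigvee_im_i\cdot f_i)=\bigvee_ihm_i\cdot f_i$. ∎

**Proof of (b).** By Lemma 2, $U$ takes values in Cauchy complete categories. By Lemma 3(i), the monotone maps $F\mapsto\widehat F$ and $L\mapsto Ly$ are mutually inverse. So $P\dashv U$ is a 2-adjunction, with unit $y$ and counit $\varepsilon$. In particular,
$$\widehat F=\varepsilon_M\circ PF.\tag{4}$$
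The induced monad has $PF=\widehat{yF}$ and $\mu=\varepsilon_{PA}$, which are the formulas (3). Finally, Lemma 3(ii) with $G=y_{PA}$ gives $Py_A=\widehat{y_{PA}y_A}\le y_{PA}$. ∎

### Rows

For an $R$-category $A$, let $(DA)_X$ be the set of all families $\rho(c):tc\to X$, indexed by $c\in A$. Give it the **reverse** of the pointwise order, written $\sqsubseteq$. Its joins $\bigsqcup$ are thus pointwise meets. Put
$$(\rho\cdot f)(c)=[f,\rho(c)].$$
Then $DA$ is a module. Its four laws are the following identities, each immediate from the definition of the residual:
$$[1,h]=h,\qquad[g,[f,h]]=[fg,h],\qquad\Big[\bigvee_i f_i,h\Big]=\bigwedge_i[f_i,h],\qquad\Big[f,\bigwedge_i h_i\Big]=\bigwedge_i[f,h_i].$$

Let $z:A\to DA$ send $a$ to its row $A(a,-)$. Then
$$za\cdot f\sqsubseteq zb\iff fA(b,c)\le A(a,c)\text{ for all }c\iff f\le A(a,b).$$
For the last step, take $c=b$ in one direction and compose in the other. By (2), $z$ is a fully faithful functor.

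**Lemma 4 (the row lemma).** *Let $s:PA\to A$ be a functor with $sy\cong1$. Then $zs=\widehat z$. Consequently the rows form a submodule $M=z(A)$ of $DA$, and $z:A\to M$ is an equivalence.*

*Proof.* We have $zsy=z$, so $\widehat z\sqsubseteq zs$ by Lemma 3(ii). Since $s$ is a functor,
$$\widehat z(\phi)(c)=\bigwedge_a[\phi(a),A(a,c)]=PA(\phi,yc)\le A(s\phi,syc)=A(s\phi,c).$$
This says $zs\sqsubseteq\widehat z$. Hence $zs=\widehat z$.

Because $zsy=z$, the maps $z$ and $zs$ have the same image $M$. So $M$ is the image of the linear map $\widehat z$, and is a submodule.

Define $w:M\to A$ by $w(za)=sya$. This is well defined, since $za=zb$ implies $a\cong b$ and hence $ya=yb$. We have $zw=1$ and $wz=sy\cong1$. As $z$ is fully faithful and $zw=1$, the map $w$ is a functor. ∎

For ordinary ordered sets, $za$ is the principal upset of $a$, and $\widehat z(\phi)$ is the set of upper bounds of the downset $\phi$. The lemma then says that the principal upsets of an algebra are closed under intersection.

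**Proof of (c).** The comparison 2-functor sends $M$ to $(M,\varepsilon_M)$. By (4) and Lemma 3(iii), the algebra morphisms $(M,\varepsilon_M)\to(N,\varepsilon_N)$ are exactly the linear maps. Both are ordered pointwise, so the comparison is an isomorphism on hom-orders.

Let $(A,s)$ be an algebra, and take $M,z,w$ from Lemma 4. By (4), the identity $zs=\widehat z$ reads $zs=\varepsilon_M\circ Pz$. So $z:(A,s)\to(M,\varepsilon_M)$ is an algebra morphism. So is $w$, because
$$w\varepsilon_M=w\varepsilon_M\circ Pz\circ Pw=wzs\circ Pw\cong s\circ Pw.$$
Thus $(A,s)$ is equivalent, as an algebra, to $(M,\varepsilon_M)$. ∎

If algebras and their morphisms are defined with equalities in place of $\cong$, the same proof applies. In that case $wz=sy=1$, so $z$ is an isomorphism of algebras.

## 4. Modules are the cocomplete categories

It remains to identify the middle term of Stubbe's diagram. Let $F:B\to A$ be a functor and $\Phi$ a distributor from $C$ to $B$. A functor $K:C\to A$ is a *$\Phi$-weighted colimit of $F$* if
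$$A(Kx,c)=\bigwedge_b[\Phi(b,x),A(Fb,c)]\quad\text{for all }x,c.$$
The objects of $\mathrm{Cocont}(R)$ are the *cocomplete* categories, those having all such colimits. Its morphisms are the *cocontinuous* functors, those preserving them. In terms of rows, the defining equation is exactly
$$zKx=\bigsqcup_b zFb\cdot\Phi(b,x).\tag{5}$$

**Proof of (d).** *Modules are cocomplete.* Let $M$ be a module. Lemma 4 gives $z\varepsilon_M=\widehat z$, so $z:M\to DM$ is linear by Lemma 3(iii). It is also injective, being fully faithful on a module. Hence (5) is equivalent to
$$Kx=\bigvee_bFb\cdot\Phi(b,x).\tag{6}$$
This formula defines a functor, since $Kx\cdot C(x,x')\le Kx'$. So $M$ is cocomplete, and linear maps are cocontinuous.

*Cocontinuous functors between modules are linear.* For any $A$, let $E$ be the distributor from $PA$ to $A$ given by $E(a,\phi)=\phi(a)$. By (6), the $E$-weighted colimits of $1_M$ and of $h:M\to N$ are $\varepsilon_M$ and $\widehat h$. A cocontinuous $h$ therefore satisfies $h\varepsilon_M=\widehat h$, and Lemma 3(iii) applies.

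*Every cocomplete $A$ is equivalent to a module.* Let $s:PA\to A$ be an $E$-weighted colimit of $1_A$. Then (5) reads $zs=\widehat z$. Hence $zsy=z$, and so $sy\cong1$. By Lemma 4, $A$ is equivalent to a module.

An equivalence preserves all homs and reaches every object up to isomorphism. It therefore preserves colimits and transports Cauchy completeness. So the equivalence just found lies in $\mathrm{Cocont}(R)$, and $A$ is Cauchy complete by Lemma 2. ∎

This completes the proof of the theorem.
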